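\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Erw}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\du}{{}^{\#}}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the stability criteria\\ for perpetuities in Markovian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alsmeyer and Buckmann determined when the backward iterations of random affine maps
$\Psi_n(x)=A_nx+B_n$, driven by an ergodic Markov chain on a countable set, converge almost surely
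and when they converge in distribution. They also solved the associated fixed-point equation and
treated the forward iterations. We give short, self-contained proofs of all four theorems. The main
step is to exchange two consecutive excursions of the driving chain. This changes their composition
by a translation only, and the Erd\H{o}s--Littlewood--Offord inequality then shows that the
iterations escape to infinity in probability unless the perpetuity converges or the system is
degenerate. Neither the theory of the iid-case nor fluctuation theory for Markov random walks is
assumed.
\end{abstract}

\noindent\textbf{AMS 2020 subject classifications:} 60J10 (60H25, 60G50, 60K15)

\noindent\textbf{Keywords:} perpetuity, random affine map, Markov modulation, forward and backward
iteration, stochastic fixed-point equation, Littlewood--Offord inequality

\section{Introduction}\label{sec:intro}

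Consider random affine maps
\[ \Psi_n(x)=A_nx+B_n,\qquad n\ge1, \]
of the real line, driven by an irreducible, aperiodic and positive recurrent Markov chain
$(M_n)_{n\ge0}$. The chain has transition probabilities $p_{ij}$, stationary law $\pi$ and a
countable state space $\cS$, which may be a single point. Given its whole path, the maps are
independent and $\Psi_n$ has a law $K_{M_{n-1}M_n}$ that depends only on the $n$th transition.
\emph{We assume throughout that $A_n\ne0$ almost surely.}

Write $\Prob_i=\Prob(\cdot\,|M_0=i)$ and $\Prob_\pi=\sum_i\pi_i\Prob_i$. An initial value $Z_0$ is
\emph{admissible} if it is independent of $(M_n,\Psi_n)_{n\ge1}$ under each $\Prob_i$. Put
$\Pi_n=A_1\cdots A_n$ and $\Psi_{k:n}=\Psi_k\circ\dots\circ\Psi_n$, where empty products are $1$ and
empty compositions are the identity. We study the backward and forward iterations
\[ \Psi_{1:n}(Z_0)=\Pi_nZ_0+\sum_{k=1}^n\Pi_{k-1}B_k
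   \qquad\text{and}\qquad R_n=\Psi_n\circ\dots\circ\Psi_1(Z_0). \]
The series $Z_\infty=\sum_{k\ge1}\Pi_{k-1}B_k$ is called a perpetuity. We also use this symbol when
the series converges only in probability.

\subsubsection*{The iid-case}

For independent and identically distributed (iid) maps, the stability problem was solved by Goldie
and Maller \cite{GM}, after work of Vervaat \cite{Ver} and Grincevi\v{c}ius \cite{Gri}. Erhardsson
\cite{Erh} extended part of the solution to matrices. The only piece of this theory that we need is
the following series test from \cite[Thm.~2.1]{GM}. A short proof is given in the Appendix.

For a random variable $\xi$ with $\Prob(\xi>0)>0$, define
\begin{equation}\label{eq:J}
J(0)=1\qquad\text{and}\qquad J(x)=\frac{x}{\Erw(\xi^+\wedge x)}\quad\text{for }x>0.
\end{equation}
The function $J$ is nondecreasing and $J(x)/x$ is nonincreasing. Hence $J$ is subadditive and
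$J(x)\le J(1)(1+x)$. We set $\log^+0=0$.

\begin{Prop}\label{prop:GM}
Let $(\alpha_n,\beta_n)_{n\ge1}$ be iid with $\alpha_n\ne0$, and let
$\gamma_n=\alpha_1\cdots\alpha_n$.
\begin{itemize}
\item[(a)] Suppose that $\gamma_n\to0$ a.s., and define $J$ with $\xi=-\log|\alpha_1|$. If
$\Erw J(\log^+|\beta_1|)<\infty$, then $\sum_n|\gamma_{n-1}\beta_n|<\infty$ a.s. Otherwise
$\limsup_n|\gamma_{n-1}\beta_n|=\infty$ a.s.
\item[(b)] Suppose that $\Prob(\gamma_n\to0)<1$ and $\Prob(\beta_1\ne0)>0$. Then
$\limsup_n|\gamma_{n-1}\beta_n|>0$ a.s. This upper limit is a.s.\ infinite unless $|\alpha_1|=1$ a.s.
\end{itemize}
\end{Prop}

The Markov-modulated problem was solved by Alsmeyer and Buckmann \cite{AB}, see also the thesis
\cite{Buc}. Their results are the basis of the continuous-time theory of Behme and Sideris \cite{BS}.
The proofs in \cite{AB} rely on the divergence and fixed-point theorems of the iid-case, a
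functional equation of Grincevi\v{c}ius, Kesten's trichotomy, the Kolmogorov--Rogozin inequality and
the fluctuation theory developed in \cite{AB2}. Divergence is established by a different argument in
each of three regimes, and the degenerate case has a long section of its own.

The theorems below are those of \cite{AB}; our contribution is their proof. Apart from textbook facts
on Markov chains, random walks and martingales, it quotes only an inequality of Erd\H{o}s
\cite{Erd}, which is a direct consequence of Sperner's theorem. Two observations do most of the work.
\begin{itemize}
\item Exchanging two consecutive excursions of the chain preserves their total duration and the slope
of their composition. The intercept changes by a commutator, which detects both a common fixed point
and a heavy tail of the intercepts. So one argument gives divergence in all three regimes, directly at
deterministic times. Only pure translations need an additional remark.
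\item Two independent random variables that are a.s.\ equal are constant. This settles the degeneracy
condition in a few lines.
\end{itemize}

Some of the ideas have predecessors. The reduction to excursions is taken from \cite{AB}. Conditioning
so as to obtain independent summands, followed by a concentration estimate, goes back to
\cite{Gri,GM}. Swapping blocks of increments to expose commutators is a known device for random walks
on groups, see for instance B\'enard and Breuillard \cite{BB}. The renewal bounds in the Appendix are
variants of those of Erickson \cite{Eri} and Kesten and Maller \cite{KM}.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the four theorems.
Degeneracy is treated in Section~\ref{sec:deg}. The theorems are proved in
Sections~\ref{sec:as}--\ref{sec:forward}, and Proposition~\ref{prop:GM} in the Appendix.

\section{Preliminaries}\label{sec:prelim}

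Unless a measure is specified, ``a.s.'' refers to $\Prob_\pi$ and thus to every $\Prob_i$. Events such
as $\{\Pi_{n-1}B_n\to0\}$ are not affected by deleting the first step, because $A_1\ne0$. By the strong
Markov property, such an event holds a.s.\ once it holds $\Prob_i$-a.s.\ for one $i$.

\subsection{Return times}

Let $\tau_0(i)=0$, and let $\tau(i)=\tau_1(i)<\tau_2(i)<\dots$ be the times $n\ge1$ with $M_n=i$. We
write $\tau_n$ when $i$ is understood. The $n$th excursion contributes the map
\[ \Psi_n^i(x)=\Psi_{\tau_{n-1}+1:\tau_n}(x)=A_n^ix+B_n^i . \]
Under $\Prob_i$ the excursions are iid. Under any other $\Prob_j$ only the law of the first one is
different.

Let $\rho_n$ be the last $\tau_k(i)$ not exceeding $n$. Then
\begin{equation}\label{eq:last}
\Psi_{1:n}(Z_0)=\Psi_{1:\rho_n}(0)+\Pi_{\rho_n}V_n,
\qquad\text{where }V_n=\Psi_{\rho_n+1:n}(Z_0).
\end{equation}

\begin{Lemma}\label{lem:tight}
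If $Z_0$ is admissible, then $(V_n)$ is tight under every $\Prob_j$.
\end{Lemma}

\begin{proof}
Let $Z$ have law $\Prob_j(Z_0\in\cdot)$ and be independent of everything else. Decomposing according to
$k=n-\rho_n$ gives
\[ \Prob_j(|V_n|>x)\le\Prob_j(\tau(i)>n)+\sum_{k\ge0}\Prob_i\big(\tau(i)>k,\ |\Psi_{1:k}(Z)|>x\big). \]
The series is dominated by $\sum_k\Prob_i(\tau(i)>k)=\Erw_i\tau(i)<\infty$, so it tends to $0$ as
$x\to\infty$.
\end{proof}

\subsection{Fluctuation theory}

A random walk with iid steps tends to $+\infty$ a.s., or has steps that vanish a.s., or has lower
limit $-\infty$ a.s.\ \cite[Section XII.2]{Fel}. Applied to $-\log|\Pi_{\tau_n(i)}|$, this shows that
each state $i$ is of exactly one of the following types:
\begin{itemize}
\item[(T1)] $\Pi_{\tau_n(i)}\to0$ a.s.
\item[(T2)] $|A_1^i|=1$ $\Prob_i$-a.s.
\item[(T3)] $\limsup_n|\Pi_{\tau_n(i)}|=\infty$ a.s.
\end{itemize}
Lemma~\ref{lem:types} will show that all states have the same type. Under (T1), let $J_i$ be the
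function \eqref{eq:J} for $\xi=-\log|A_1^i|$ under $\Prob_i$. We will often refer to the condition
\begin{equation}\label{C}
\text{(T1) holds}\quad\text{and}\quad\Erw_iJ_i(\log^+|B_1^i|)<\infty.\tag{C$_i$}
\end{equation}
Under (T2), put $\wh\tau(i)=\inf\{n\ge1:M_n=i,\ \Pi_n=1\}$. Its period always refers to its law under
$\Prob_i$.

\subsection{Duality}

The dual system $(\du M_n,\du\Psi_n)$ has transition probabilities $\pi_jp_{ji}/\pi_i$ and laws
$\du K_{ij}=K_{ji}$. Its associated quantities also carry the sign $\#$. Reversing finite paths gives
\begin{equation}\label{eq:dual}
\pi_i\,\Prob_i(R_n\in\cdot)=\Prob_\pi\big(\du\Psi_{1:n}(Z)\in\cdot\,,\ \du M_n=i\big),
\end{equation}
where $Z$ has law $\Prob_i(Z_0\in\cdot)$ and is independent of the dual system. A dual excursion from
$i$ is distributed as a reversed excursion from $i$. Therefore $\du A_1^i$ and $A_1^i$ have the same
law under $\Prob_i$, and the two systems share the type and the function $J_i$.

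\subsection{Degeneracy}

The system is called \emph{degenerate} if there are real constants $(c_j)_{j\in\cS}$ with
\begin{equation}\label{D}
\Psi_1(c_{M_1})=c_{M_0}\quad\text{a.s.}\tag{D}
\end{equation}
Iterating this relation yields
\begin{equation}\label{eq:degback}
\Psi_{1:n}(x)=c_{M_0}+\Pi_n(x-c_{M_n})\quad\text{for all $n$ and $x$, a.s.}
\end{equation}
Degeneracy of the dual system means that
\begin{equation}\label{Dd}
\Psi_1(c_{M_0})=c_{M_1}\quad\text{a.s.}\tag{D$^{\#}$}
\end{equation}
for some constants $(c_j)$, and then
\begin{equation}\label{eq:degfor}
R_n=c_{M_n}+\Pi_n(Z_0-c_{M_0})\quad\text{a.s.}
\end{equation}

\section{Main results}\label{sec:main}

The following are the four main theorems of \cite[Section 3]{AB}. The hypothesis
$\Prob_\pi(B_1=0)<1$, imposed there throughout, is needed only for the first.

\subsection{Convergence results for the backward iterations}

Let $W^i=\max_{1\le k\le\tau(i)}|\Pi_{k-1}B_k|$.

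\begin{Theorem}\label{thm:as}
Suppose that $\Prob_\pi(B_1=0)<1$. For each $i\in\cS$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Psi_{1:n}(0)$ converges a.s.\ to a finite limit $Z_\infty$.
\item[(b)] {\rm(T1)} holds and $\Erw_iJ_i(\log^+W^i)<\infty$.
\item[(c)] $\Prob_i(|A_1^i|=1)<1$ and $\limsup_n|\Pi_{n-1}B_n|<\infty$ a.s.
\item[(d)] $\Pi_{n-1}B_n\to0$ a.s.
\item[(e)] $\sum_{n\ge1}|\Pi_{n-1}B_n|<\infty$ a.s.
\end{itemize}
In particular, {\rm(b)} and {\rm(c)} hold for all $i$ or for none. Moreover, $\Psi_{1:n}(Z_0)$ has an
a.s.\ finite limit for every admissible $Z_0$ iff $\Pi_n\to0$ a.s.\ and
$\Erw_iJ_i(\log^+W^i)<\infty$. The limit is then $Z_\infty$.
\end{Theorem}

\begin{Rem}
Behme and Sideris \cite[Section 2.2]{BS} report that they could not follow the passage from one $i$ to
all $i$ in (b), and they assume (b) for all $i$ instead. The proof in Section~\ref{sec:as} uses a single
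state and so confirms the statement of \cite{AB}.
\end{Rem}

\begin{Theorem}\label{thm:weak}
Let $i\in\cS$ and let $Z_0$ be admissible. The laws $\Prob_i(\Psi_{1:n}(Z_0)\in\cdot)$ converge weakly
to a probability measure iff one of the following holds:
\begin{itemize}
\item[(a)] Condition \eqref{C}. Then $\Psi_{1:n}(Z_0)\to Z_\infty$ in $\Prob_i$-probability.
\item[(b)] {\rm(T2)}, \eqref{D} and one of
\begin{itemize}
\item[(b.1)] $\wh\tau(i)$ is aperiodic;
\item[(b.2)] $\wh\tau(i)$ has period $2$, and $\Pi_{2n}(Z_0-c_{M_{2n}})$ has a symmetric limit law
under $\Prob_i$.
\end{itemize}
\item[(c)] {\rm(T3)}, \eqref{D} and one of
\begin{itemize}
\item[(c.1)] $\Pi_n\to0$ in $\Prob_i$-probability. Then $\Psi_{1:n}(Z_0)\to c_i$ in
$\Prob_i$-probability.
\item[(c.2)] $\Pi_n$ does not tend to $0$ in $\Prob_i$-probability, all $c_j$ equal one constant $c$,
and $Z_0=c$ $\Prob_i$-a.s. Then $\Psi_{1:n}(Z_0)=c$ $\Prob_i$-a.s.\ for all $n$.
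\end{itemize}
\end{itemize}
Each of {\rm(a)}, {\rm(b.1)} and {\rm(c.1)} holds for all $i$ or for none. If {\rm(a)} and \eqref{D}
both fail, then $|\Psi_{1:n}(Z_0)|\to\infty$ in $\Prob_\pi$-probability for every admissible $Z_0$.
\end{Theorem}

\subsection{The fixed-point property}

Let $\nu=(\nu_j)_{j\in\cS}$ be a family of laws on $\R$, and let $R^j$ have law $\nu_j$ and be
independent of the system. We call $\nu$ a \emph{fixed point} if
$\Prob_i(\Psi_1(R^{M_1})\in\cdot)=\nu_i$ for all $i$. The constants $a_j>0$ and $s_j\in\{\pm1\}$ below
are those of Lemma~\ref{lem:types}.

\begin{Theorem}\label{thm:fix}
A fixed point exists iff \eqref{C} or \eqref{D} holds. If so, exactly one of the following cases
occurs, and it is the same for all $i$.
\begin{itemize}
\item[(1)] \eqref{C} holds. The only fixed point is $\nu_j=\Prob_j(Z_\infty\in\cdot)$.
\item[(2)] {\rm(T2)} holds and $\Prob_i(A_1^i=1)<1$. Then \eqref{D} has a unique solution $(c_j)$. The
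fixed points are the families of laws of $c_j+a_jX$ with $X$ symmetric.
\item[(3)] $(A_1^i,B_1^i)=(1,0)$ $\Prob_i$-a.s. Then \eqref{D} has exactly one solution for each
prescribed value of $c_i$. Given any solution, the fixed points are the families of laws of
$c_j+s_ja_jX$ with $X$ arbitrary.
\item[(4)] {\rm(T3)} holds. Then \eqref{D} has a unique solution, and $\nu_j=\delta_{c_j}$ is the only
fixed point.
\end{itemize}
\end{Theorem}

\subsection{Convergence of forward iterations}

\begin{Theorem}\label{thm:forward}
Let $i\in\cS$ and let $Z_0$ be admissible. The laws $\Prob_i(R_n\in\cdot)$ converge weakly to a
probability measure iff one of the following holds:
\begin{itemize}
\item[(a)] {\rm(T1)} and $\Erw_iJ_i(\log^+|\du B_1^i|)<\infty$. The limit is
$\Prob_\pi(\du Z_\infty\in\cdot)$.
\item[(b)] {\rm(T2)} and \eqref{Dd}, and either $\wh\tau(i)$ is aperiodic, or it has period $2$ and the
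two sequences $c_{M_{2n}}\pm\Pi_{2n}(Z_0-c_i)$ have the same limit law under $\Prob_i$.
\item[(c)] {\rm(T3)} and \eqref{Dd}, and $\Pi_n\to0$ in $\Prob_i$-probability or $Z_0=c_i$
$\Prob_i$-a.s. The limit is $\Prob_\pi(c_{M_0}\in\cdot)$.
\end{itemize}
\end{Theorem}

The arXiv version of \cite{AB} prints \eqref{D} in part (c). Its proof shows that \eqref{Dd} is meant.

\section{The degeneracy condition}\label{sec:deg}

\begin{Lemma}\label{lem:deg}
Fix $i\in\cS$. The map $(c_j)\mapsto c_i$ is a bijection from the solutions of \eqref{D} onto the
numbers $c$ with $\Psi_1^i(c)=c$ $\Prob_i$-a.s. In particular, \eqref{D} has at most one solution
unless $\Psi_1^i$ is $\Prob_i$-a.s.\ the identity.
\end{Lemma}

\begin{proof}
By \eqref{eq:degback}, every solution satisfies
\begin{equation}\label{eq:cj}
c_j=\Psi_{1:\tau(i)}(c_i)\quad\Prob_j\text{-a.s.\ for all }j.
\end{equation}
So $c_i$ is fixed by $\Psi_1^i$ under $\Prob_i$, and it determines the solution.

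Conversely, let $\Psi_1^i(c)=c$ $\Prob_i$-a.s.\ and put $c_i=c$. Take $j\ne i$ and work under
$\Prob_i$. Let $F=\Psi_{1:\tau(j)}$, and let $G$ be the composition of the subsequent maps up to the
next visit to $i$. Since $F\circ G$ consists of complete excursions, it fixes $c$, that is,
$G(c)=F^{-1}(c)$. The two sides are independent by the strong Markov property, so they equal a constant
$c_j$. As $G$ has the law of $\Psi_{1:\tau(i)}$ under $\Prob_j$, we have obtained \eqref{eq:cj}. The
Markov property at time $1$ now gives $\Psi_{2:\tau(i)}(c)=c_{M_1}$ a.s., and therefore
$c_{M_0}=\Psi_1(\Psi_{2:\tau(i)}(c))=\Psi_1(c_{M_1})$ a.s.
\end{proof}

\begin{Lemma}\label{lem:types}
All states have the same type. Under {\rm(T2)} there are $a_j>0$ with $|\Pi_n|=a_{M_0}/a_{M_n}$ a.s. If
$A_1^i=1$ $\Prob_i$-a.s.\ for one $i$, then there are $s_j\in\{\pm1\}$ with
$\sign\Pi_n=s_{M_0}/s_{M_n}$ a.s., so that the same is true for every $i$.
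\end{Lemma}

\begin{proof}
If one state is of type (T2), apply Lemma~\ref{lem:deg} with $c=1$ to the maps $x\mapsto|A_n|x$. This
gives the $a_j$, positive by \eqref{eq:cj}, and shows that all states are of type (T2). The maps
$x\mapsto\sign(A_n)x$ give the $s_j$ in the same way.

It remains to exclude that $i$ is of type (T1) while $j$ is of type (T3). Choose $\eps>0$ with
$\Prob_j(|\Pi_{\tau(i)}|>\eps)\ge\frac12$. For any $r$ there is a.s.\ a first time $k\ge r$ with $M_k=j$
and $|\Pi_k|\ge1$. By the strong Markov property at that time, with probability at least $\frac12$ there
is $l>r$ with $M_l=i$ and $|\Pi_l|>\eps$. Letting $r\to\infty$ contradicts (T1) for $i$.
\end{proof}

\begin{Lemma}\label{lem:shift}
Suppose {\rm(T1)}. If $\Pi_{\tau_{n-1}}(\Psi_n^i(c)-c)\to0$ $\Prob_i$-a.s.\ for some $c\in\R$, then
\eqref{C} holds. In particular, {\rm(T1)} and \eqref{D} together imply \eqref{C}.
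\end{Lemma}

\begin{proof}
We have
$\Pi_{\tau_{n-1}}B_n^i=\Pi_{\tau_{n-1}}(\Psi_n^i(c)-c)+c(\Pi_{\tau_{n-1}}-\Pi_{\tau_n})\to0$. Now use
Proposition~\ref{prop:GM}(a). Under \eqref{D}, take $c=c_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:as}}\label{sec:as}

Work under $\Prob_i$ and define $W_n$ by
\[ |\Pi_{\tau_{n-1}}|\,W_n=\max_{\tau_{n-1}<k\le\tau_n}|\Pi_{k-1}B_k|. \]
The triples $(A_n^i,W_n,\tau_n-\tau_{n-1})$ are iid and $W_1=W^i$. Also $\Prob_i(W_1>0)>0$, for otherwise
all $B_k$ would vanish.

The implications (e)$\Rightarrow$(a)$\Rightarrow$(d) are clear. Proposition~\ref{prop:GM} for the pairs
$(A_n^i,W_n)$ gives (d)$\Rightarrow$(c) by its part (b), and (c)$\Rightarrow$(b) by its parts (b) and (a).

Assume (b). Since $\log^+(\tau_1W_1)\le\tau_1+\log^+W_1$, the properties of $J_i$ give
\[ \Erw_iJ_i(\log^+(\tau_1W_1))\le J_i(1)(1+\Erw_i\tau_1)+\Erw_iJ_i(\log^+W_1)<\infty. \]
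Proposition~\ref{prop:GM}(a) with $\beta_n=(\tau_n-\tau_{n-1})W_n$ yields (e), because
\[ \sum_{k\ge1}|\Pi_{k-1}B_k|\le\sum_{n\ge1}|\Pi_{\tau_{n-1}}|\,(\tau_n-\tau_{n-1})W_n<\infty
   \quad\text{a.s.} \]

For the last assertion, recall that $\Psi_{1:n}(Z_0)=\Psi_{1:n}(0)+\Pi_nZ_0$. Sufficiency follows from
(b)$\Rightarrow$(a). Conversely, convergence for $Z_0=0$ gives (b). Convergence for $Z_0=1$ then shows
that $\Pi_n$ converges a.s., and its limit is $0$ by (T1).\qed

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

\subsection{Divergence in probability}

Let $\eps_1,\eps_2,\dots$ be independent and uniform on $\{0,1\}$. The inequality of Erd\H{o}s \cite{Erd}
states that, for real numbers $y,u_1,\dots,u_s$ with all $|u_k|\ge\delta>0$ and for $x>0$,
\begin{equation}\label{eq:LO}
\Prob\Big(\Big|y+\sum_{k=1}^s\eps_ku_k\Big|\le x\Big)
\le\Big(1+\frac{2x}{\delta}\Big)2^{-s}\binom{s}{\lfloor s/2\rfloor}.
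\end{equation}
(Replacing some $\eps_k$ by $1-\eps_k$ makes all $u_k$ positive. The index sets whose sums lie in a given
half-open interval of length $\delta$ then form an antichain, and Sperner's theorem applies.) The
right-hand side tends to $0$ as $s\to\infty$.

Fix $i$ and work under $\Prob_i$. Let $\sigma\ge1$ be an a.s.\ finite stopping time of the chain with
$M_\sigma=i$, and consider the random word $w=(M_k,\Psi_k)_{1\le k\le\sigma}$. Denote its length by
$\ell(w)$ and the composition of its maps by $x\mapsto A(w)x+B(w)$. By the strong Markov property, a
concatenation of iid copies of $w$ has the law of $(M_k,\Psi_k)_{k\ge1}$.

\begin{Lemma}[Switching]\label{lem:switch}
Let $w'$ be a random word with the same law as $w$ such that $\ell(w')=\ell(w)$ and $A(w')=A(w)$ a.s. For
iid copies $(w_k,w_k')$ of $(w,w')$, put
\[ u_k=A(w_1)\cdots A(w_{k-1})\,\big(B(w_k')-B(w_k)\big). \]
If $\limsup_k|u_k|>0$ a.s., then $|\Psi_{1:n}(Z_0)|\to\infty$ in $\Prob_i$-probability for every
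admissible $Z_0$.
\end{Lemma}

\begin{proof}
Take $Z_0$, the pairs $(w_k,w_k')$ and the coins $\eps_k$ independent. Construct the system by
concatenation, using $w_k$ as the $k$th word if $\eps_k=0$ and $w_k'$ if $\eps_k=1$. This produces the
correct law. Let $\cG$ be generated by $Z_0$ and all the pairs. The coins change neither lengths nor
slopes, so for $n\ge\ell(w_1)+\dots+\ell(w_r)$ we have
\[ \Psi_{1:n}(Z_0)=\sum_{k=1}^r\eps_ku_k+Y_{n,r}, \]
where $Y_{n,r}$ is determined by $\cG$ and $(\eps_k)_{k>r}$.

Given $\cG$, there is $\delta>0$ such that $|u_k|\ge\delta$ for infinitely many $k$. Choose $s$ such
indices, let $r$ be the largest of them, and condition also on the coins at all other indices. Then, for
all large $n$, the probability $\Prob(|\Psi_{1:n}(Z_0)|\le x\,|\,\cG)$ is at most the right-hand side of
\eqref{eq:LO}. Since $s$ is arbitrary, it tends to $0$ a.s. Take expectations.
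\end{proof}

\begin{Prop}\label{prop:div}
Let $Z_0$ be admissible. If $|\Psi_{1:n}(Z_0)|$ does not tend to $\infty$ in $\Prob_i$-probability, then
\eqref{C} or \eqref{D} holds.
\end{Prop}

\begin{proof}
By assumption, $\Prob(u_k\to0)>0$ for every choice of $(w,w')$ allowed in Lemma~\ref{lem:switch}.

\medskip
\textsc{Case 1}: $\Prob_i(A_1^i\ne1)>0$. Let $w$ consist of the first two excursions, and let $w'$ consist
of the same two in the opposite order. Then
\[ \Delta:=B(w')-B(w)=B_2^i(1-A_1^i)-B_1^i(1-A_2^i). \]
If the second excursion has $(A_2^i,B_2^i)=(a,b)$ with $a\ne1$, this reads
\begin{equation}\label{eq:comm}
\Delta=(1-a)\big(c-\Psi_1^i(c)\big),\qquad\text{where }c=\frac{b}{1-a}.
\end{equation}
If $\Delta=0$ a.s., then Fubini's theorem provides such a pair $(a,b)$ with $\Psi_1^i(c)=c$ a.s., and
\eqref{D} follows from Lemma~\ref{lem:deg}.

Otherwise, apply Proposition~\ref{prop:GM} to iid copies of $(A_1^iA_2^i,\Delta)$. Since
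$\Prob(u_k\to0)>0$, it gives
\[ \Pi_{\tau_{2k}}\to0\quad\text{a.s.}\qquad\text{and}\qquad\Erw_i\widetilde J(\log^+|\Delta|)<\infty, \]
where $\widetilde J$ is the function \eqref{eq:J} for $\xi=-\log|A_1^iA_2^i|$. The sequence
$(\Pi_{\tau_{2k+1}}/A_1^i)_k$ has the same law as $(\Pi_{\tau_{2k}})_k$, so (T1) holds. Moreover
$J_i\le2\widetilde J$, because $t\mapsto t^+\wedge x$ is subadditive. Hence
$\Erw_iJ_i(\log^+|\Delta|)<\infty$. By Fubini's theorem, this remains true for the variable
\eqref{eq:comm} with some fixed pair $(a,b)$, $a\ne1$. Proposition~\ref{prop:GM}(a) now gives
$\Pi_{\tau_{n-1}}(\Psi_n^i(c)-c)\to0$ a.s., and \eqref{C} follows from Lemma~\ref{lem:shift}.

\medskip
\textsc{Case 2}: $A_1^i=1$ a.s. Let $m\ge1$ satisfy $\Prob_i(M_m=i)>0$, and let $\sigma$ be the first
positive multiple of $m$ at which the chain is in $i$. It is a.s.\ finite, since $(M_{km})_k$ has the
stationary law $\pi$. Let $w$ and $w'$ be conditionally iid given their common length $\sigma$. Their
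slopes equal $1$, so the $u_k$ are iid, and therefore they vanish a.s. Thus $\Psi_{1:m}(0)$ is a.s.\ equal
to a constant $f(m)$ on $\{\sigma=m\}=\{M_m=i\}$.

The event $\{M_m=M_{2m}=\dots=M_{km}=i\}$ has positive probability, so $f(km)=kf(m)$. For any two such
lengths $m,m'$ we get $m'f(m)=f(mm')=mf(m')$. Hence $f(m)=\mu m$ for a constant $\mu$, and \eqref{eq:last}
becomes $\Psi_{1:n}(Z_0)=\mu\rho_n+V_n$. Here $\rho_n\to\infty$ a.s.\ and $(V_n)$ is tight, so our
assumption forces $\mu=0$. Then $\Psi_1^i$ is the identity, and \eqref{D} follows from
Lemma~\ref{lem:deg}.
\end{proof}

\subsection{The case (T1)}

Suppose \eqref{C} and fix any $j\in\cS$. By Proposition~\ref{prop:GM}(a), applied to the excursions after
the first, $\Psi_{1:\tau_n(i)}(0)$ converges $\Prob_j$-a.s.\ to a finite limit. As $\Pi_{\rho_n}\to0$
a.s., \eqref{eq:last} and Lemma~\ref{lem:tight} show that $\Psi_{1:n}(Z_0)$ converges in
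$\Prob_j$-probability to the same limit, for every admissible $Z_0$. The choice $Z_0=0$ identifies this
limit as $Z_\infty$.

Conversely, suppose that $\Psi_{1:n}(Z_0)$ converges in law under some $\Prob_j$.
Proposition~\ref{prop:div} gives (C$_j$) or \eqref{D}, and by Lemma~\ref{lem:shift} we have (C$_j$) in
both cases. This proves the theorem under (T1) and shows that \eqref{C} does not depend on $i$.

The final assertion of the theorem follows, for every type, by applying Proposition~\ref{prop:div} to each
$i$ and averaging over $\pi$. Under (T2) and (T3), condition \eqref{C} fails, so \eqref{D} is necessary for
convergence in law. It remains to examine
\begin{equation}\label{eq:reduced}
\Psi_{1:n}(Z_0)=c_i+\Pi_n(Z_0-c_{M_n})\qquad\Prob_i\text{-a.s.},
\end{equation}
where $Z_0$ is independent of $(M_n,\Pi_n)$. The next two lemmas concern only the slopes and do not assume
\eqref{D}.

\subsection{The case (T2)}

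\begin{Lemma}\label{lem:T2}
Under {\rm(T2)}, all $\wh\tau(i)$ have the same period $d\in\{1,2\}$. Under $\Prob_i$, the pair
$(M_{dn},\Pi_{dn})$ converges in total variation to some $(M_*,\Pi_*)$. If $d=2$, then
$(M_{2n+1},\Pi_{2n+1})$ converges in total variation to $(M_*,-\Pi_*)$.
\end{Lemma}

\begin{proof}
Since $|\Pi_n|=a_i/a_{M_n}$, it suffices to consider the Markov chain $\wh M_n=(M_n,\sign\Pi_n)$ on
$\cS\times\{\pm1\}$. Its transition probabilities are invariant under reversal of the sign. The product of
$\pi$ and the uniform law is stationary and charges every state, so every state is positive recurrent. For
each $j$, the class of $(i,1)$ contains one of the states $(j,\pm1)$, and the return time to that state is
distributed as $\wh\tau(j)$. So the period $d$ is the same for all $j$, and $\wh M_{dn}$ converges in total
variation.

If $\Prob_i(M_n=i)>0$, then $\Prob_i(\wh M_n=(i,s))>0$ for some sign $s$. Repeating this step gives
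$\Prob_i(\wh M_{2n}=(i,1))>0$, so $d$ divides $2n$. As $(M_n)$ is aperiodic, $d$ divides $2$. If $d=2$,
choose such an $n$ that is odd. Then $s=-1$, so $(i,-1)$ lies in the cyclic class visited at odd times.
Consequently, $\wh M_{2n+1}$ started at $(i,1)$ has the same limit law as $\wh M_{2n}$ started at $(i,-1)$.
This is the even limit with its sign reversed.
\end{proof}

Take $(M_*,\Pi_*)$ independent of $Z_0$ and put $Y=\Pi_*(Z_0-c_{M_*})$. If $d=1$, then \eqref{eq:reduced}
converges in law to $c_i+Y$. If $d=2$, it converges to $c_i+Y$ along even $n$ and to $c_i-Y$ along odd $n$,
so it converges iff $Y$ is symmetric. This is (b), and (b.1) does not depend on $i$.

\begin{Rem}
In Section 6 of the arXiv version of \cite{AB}, period $2$ is identified with the case $A_1^i=-1$
$\Prob_i$-a.s. This is not correct in general. If $A_n\equiv-1$ and the $M_n$ are iid uniform on two
states, then $d=2$ although $A_1^i=(-1)^{\tau(i)}$ takes both signs. The argument above does not use that
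description, and the theorem is unaffected.
\end{Rem}

\subsection{The case (T3)}

\begin{Lemma}\label{lem:T3}
Suppose {\rm(T3)}. If $(\Pi_n\1_{\{M_n=j\}})_n$ is tight under $\Prob_i$ for some $j$, then $\Pi_n\to0$ in
$\Prob_i$-probability.
\end{Lemma}

\begin{proof}
Given $k\in\cS$, choose $r$ and $\eps>0$ with $\eta:=\Prob_k(M_r=j,\ |\Pi_r|>\eps)>0$. Then
\[ \eta\,\Prob_i(|\Pi_n|>x,\ M_n=k)\le\Prob_i(|\Pi_{n+r}|>\eps x,\ M_{n+r}=j). \]
So the hypothesis holds for every state $k$. Since $M_n$ converges in law on $\cS$, the sequence $(\Pi_n)$
is tight.

Now consider the system of translations $x\mapsto x+\log|A_n|$. It is of type (T2), and it is not degenerate
because $\Prob_i(|A_1^i|=1)<1$. Proposition~\ref{prop:div} shows that $\big|\log|\Pi_n|\big|\to\infty$ in
$\Prob_i$-probability. Together with tightness, this means that $\Pi_n\to0$.
\end{proof}

Both (c.1) and (c.2) are sufficient, with the stated limits, by \eqref{eq:reduced} and the tightness of
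$(c_{M_n})$. Conversely, suppose that \eqref{eq:reduced} converges in law and that (c.1) fails. If
$\Prob_i(Z_0\ne c_j)>0$ for some $j$, then the independence of $Z_0$ would make $(\Pi_n\1_{\{M_n=j\}})_n$
tight, contrary to Lemma~\ref{lem:T3}. Thus $Z_0=c_j$ $\Prob_i$-a.s.\ for every $j$, which is (c.2).
Finally, (c.1) passes from $\Prob_i$ to any $\Prob_j$ by the strong Markov property at $\tau(i)$.\qed

\section{Proof of Theorem \ref{thm:fix}}\label{sec:fix}

The families listed in the theorem are fixed points. In case (1) this follows by letting $n\to\infty$ in
$\Psi_{1:n}(0)=\Psi_1(\Psi_{2:n}(0))$. In the other cases it follows from
$\Psi_1(c_{M_1}+x)=c_{M_0}+A_1x$ and Lemma~\ref{lem:types}. The assertions on the number of solutions of
\eqref{D} are contained in Lemma~\ref{lem:deg}. By Lemmas~\ref{lem:deg}--\ref{lem:shift}, one of the four
cases occurs whenever \eqref{C} or \eqref{D} holds.

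Now let $\nu$ be a fixed point. For each Borel set $E$, the sequence $\nu_{M_n}(\Psi_{1:n}^{-1}(E))$ is a
bounded martingale. Optional stopping gives
\begin{equation}\label{eq:stop}
\nu_j=\Prob_j\big(\Psi_{1:\tau_n(i)}(R^i)\in\cdot\big)\qquad\text{for all }i,j\in\cS,\ n\ge1.
\end{equation}
For $j=i$, this says that the backward iterations of the iid maps $\Psi_n^i$, started at $R^i$, all have law
$\nu_i$. Apply Theorem~\ref{thm:weak} to these maps, viewed as a system with one state. Under (T1) we obtain
\eqref{C} and $\nu_i=\Prob_i(Z_\infty\in\cdot)$. Otherwise $\Psi_1^i$ fixes a constant, so \eqref{D} holds by
Lemma~\ref{lem:deg}. Under (T3), both (c.1) and (c.2) give $\nu_i=\delta_{c_i}$.

Under (T2), fix $i$ and put $X=(R^i-c_i)/a_i$. By \eqref{eq:stop} and \eqref{eq:degback}, $\nu_j$ is the law
under $\Prob_j$ of
\[ c_j+\sign(\Pi_{\tau(i)})\,a_jX . \]
In case (2), the choice $j=i$ shows that $X$ and $A_1^iX$ have the same law. Hence $X$ is symmetric and the
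sign can be dropped. In case (3) the sign equals $s_js_i$, and we replace $X$ by $s_iX$.\qed

\section{Proof of Theorem \ref{thm:forward}}\label{sec:forward}

Condition (a) is \eqref{C} for the dual system. Suppose that it holds, and let $g$ be bounded and continuous.
By Theorem~\ref{thm:weak}, $g(\du\Psi_{1:n}(Z))\to g(\du Z_\infty)$ in $L^1(\Prob_\pi)$. Moreover,
$\Erw_\pi[H\1_{\{\du M_n=i\}}]\to\pi_i\Erw_\pi H$ for every integrable function $H$ of the dual system. This
is the convergence theorem for Markov chains when $H$ depends on finitely many steps, and it extends by
$L^1$-approximation. Hence \eqref{eq:dual} gives $\Erw_ig(R_n)\to\Erw_\pi g(\du Z_\infty)$.

If (a) and \eqref{Dd} both fail, then $|R_n|\to\infty$ in $\Prob_i$-probability by Theorem~\ref{thm:weak} and
\eqref{eq:dual}. If (T1) and \eqref{Dd} hold, then so does (a), by Lemma~\ref{lem:shift} for the dual system.
We are left with \eqref{Dd} under (T2) or (T3), where $R_n$ is given by \eqref{eq:degfor}.

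Under (T2), criterion (b) is immediate from Lemma~\ref{lem:T2}. Under (T3), each alternative in (c) makes
$\Pi_n(Z_0-c_i)$ tend to $0$ in probability, so that $R_n$ has the limit law of $c_{M_n}$. Conversely, if
$R_n$ converges in law and $\Prob_i(Z_0\ne c_i)>0$, then $(\Pi_n)$ is tight, and $\Pi_n\to0$ in
$\Prob_i$-probability by Lemma~\ref{lem:T3}.\qed

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{prop:GM}]
Put $\xi_n=-\log|\alpha_n|$, $S_n=\xi_1+\dots+\xi_n$ and $Y_n=\log^+|\beta_n|$, and let
$m(x)=\Erw(\xi_1^+\wedge x)$.

\medskip
(a) \emph{Convergence.} The events $G_n=\{S_k\ge S_n\text{ for all }k\ge n\}$ have a common probability $p$.
Since $S_n\to\infty$, one of them occurs a.s., so $p>0$. Fix $x>0$, and consider the indices $n$ for which
$0\le S_n\le x$ and $G_{n+1}$ occurs. The intervals $[S_n,\,S_n+(\xi_{n+1}^+\wedge x))$ belonging to these
indices are disjoint, because a nonempty one lies below $S_{n+1}$ and all later ones start at or above
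$S_{n+1}$. They are contained in $[0,2x]$, whence
\[ \sum_{n\ge0}\1_{\{0\le S_n\le x\}}\,(\xi_{n+1}^+\wedge x)\,\1_{G_{n+1}}\le2x. \]
The three factors in each term are independent. Taking expectations, we obtain
\[ U(x):=\sum_{n\ge0}\Prob(0\le S_n\le x)\le\frac{2x}{p\,m(x)}=\frac2p\,J(x). \]
Let $\zeta$ be an independent standard exponential variable, so that
$\Prob(y+\zeta\ge s)=1\wedge e^{y-s}$. If $\Erw J(Y_1)<\infty$, then
\[ \Erw\sum_{n\ge0}\1_{\{S_n\ge0\}}\big(1\wedge e^{Y_{n+1}-S_n}\big)
   =\Erw U(Y_1+\zeta)\le\frac2p\big(\Erw J(Y_1)+\Erw J(\zeta)\big)<\infty. \]
Since $S_n\ge0$ eventually and $|\gamma_n\beta_{n+1}|\le e^{Y_{n+1}-S_n}$, the series
$\sum_n|\gamma_n\beta_{n+1}|$ converges a.s.

\medskip
\emph{Divergence.} Suppose that $\sup_n|\gamma_n\beta_{n+1}|<\infty$ with positive probability. We show that
$\Erw J(Y_1)<\infty$. Let $T_n=\xi_1^++\dots+\xi_n^+$. As $T_n\ge S_n^+$, there is $K>0$ such that the events
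\[ H_n=\{Y_{k+1}\le K+T_k-T_n\text{ for all }k\ge n\} \]
have a common probability $q>0$. Let $F_n=\{Y_{n+1}>K+T_n\}$. On $F_n\cap H_{n+1}$, no $F_k$ with $k>n$
occurs, so these intersections are disjoint. Since $F_n$ and $H_{n+1}$ are independent,
$\sum_{n\ge0}\Prob(F_n)\le1/q$.

For $y>0$ we have $y\le\sum_{n\ge0}\1_{\{T_n<y\}}(\xi_{n+1}^+\wedge y)$ a.s., because $T_n\to\infty$. Taking
expectations gives $J(y)\le\sum_{n\ge0}\Prob(T_n<y)$. As $Y_{n+1}$ is independent of $T_n$, it follows that
\[ \Erw J(Y_1)\le J(K)+\Erw\big[J(Y_1-K)\1_{\{Y_1>K\}}\big]
   \le J(K)+\sum_{n\ge0}\Prob(F_n)<\infty. \]

\medskip
(b) If $|\alpha_1|=1$ a.s., then $|\gamma_{n-1}\beta_n|=|\beta_n|$ is an iid sequence that is not a.s.\ zero,
so its upper limit is a.s.\ positive. Otherwise $\liminf_nS_n=-\infty$ a.s., and there are finite stopping
times $n_1<n_2<\dots$ with $|\gamma_{n_k}|>k$. The variables $\beta_{n_k+1}$ are iid copies of $\beta_1$, so
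$\limsup_k|\gamma_{n_k}\beta_{n_k+1}|=\infty$ a.s.
\end{proof}

\end{document}
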